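# Generic regularity of the free boundary for tumor growth with nutrients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible tumor growth model with a diffusing nutrient. Away from the initial patch, the hitting time is locally Lipschitz, in every dimension and with no geometric hypothesis on the patch. Our main result is that, for almost every time, the singular set of the free boundary there has Hausdorff dimension at most $d-13/3$. For $d\le4$ it is therefore empty at almost every time, and the set of singular times has dimension at most $3(d-1)/10$.

## 1. Introduction

### Setting

Let $d\ge2$ and consider the weak solution of
$$\partial_t\rho-\nabla\cdot(\rho\nabla p)=n\rho,\qquad p(1-\rho)=0,\qquad \rho\le1,\qquad \partial_tn-\Delta n=-n\rho .\tag{1.1}$$
As in Collins–Jacobs–Kim [CJK], $\rho_0\in BV$ is the characteristic function of a bounded set, $n_0\in W^{1,\infty}$, and $\inf n_0>0$. Put $K_0=\operatorname{spt}\rho_0$ and
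$$w=\int_0^tp\,ds,\qquad T(x)=\inf\{t:w(x,t)>0\},\qquad \Omega_t=\{w(\cdot,t)>0\}=\{T<t\},\qquad \mathcal O=\{T<\infty\}\setminus K_0 .$$
The following properties hold on each bounded time interval.

* **(H1)** The function $w\ge0$ is Lipschitz, has bounded support, is nondecreasing in $t$, and vanishes at $t=0$. For $t>0$,
$$\Delta w=\chi_{\Omega_t}-\rho_0-\eta,\qquad \eta(x,t)=\int_{\min(T(x),t)}^tn(x,s)\,ds .$$
* **(H2)** The nutrient $n$ lies between two positive constants and is Lipschitz in $x$, uniformly in $t$.
* **(H3)** The function $\partial_tn-\Delta n$ is bounded.

Property (H1) is proved in [CJK, §2]. The other two follow from the maximum principle and Duhamel's formula.

Let $\mathcal P$ be the set of quadratic forms $P\ge0$ with $\Delta P=1$. We use the following facts from [Ca, Bl, Mo] and [CJK, §5]. For $x_0\in\mathcal O$, the functions $r^{-2}w(x_0+r\,\cdot,T(x_0))$ converge in $C^1_{\rm loc}$ as $r\to0$, and there are two cases.

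* The limit is $\frac12(e\cdot x)_+^2$. Then $x_0$ is *regular*, and $\partial\Omega_{T(x_0)}$ is a $C^{1,\alpha}$ hypersurface near $x_0$.
* The limit is some $P_{x_0}\in\mathcal P$. Then $x_0$ is *singular*.

The set $\Sigma$ of singular points is relatively closed in $\mathcal O$. The stratum $\Sigma^m=\{x\in\Sigma:\dim\{P_x=0\}=m\}$ is locally contained in a $C^1$ manifold of dimension $m$. We write $\Sigma_t=\Sigma\cap\{T=t\}$. Dimension always means Hausdorff dimension.

### Previous results

[CJK] proved that $T$ is locally $C^{\alpha_d}$ for an explicit $\alpha_d<1$, and that $\dim\Sigma_t\le d-1-\alpha_d$ for a.e. $t$. They conjectured that $T$ is Lipschitz, and showed that this would give $\mathcal H^{d-2}(\Sigma_t)=0$ for a.e. $t$.

Collins, Kim and Munoz [CKM] proved the Lipschitz bound assuming a uniform interior ball condition on the initial patch and $(\partial_tn)^-\in L^1_tL^\infty_x$. For (1.1) they verified the latter when $d\le3$ and $n_0\in W^{2,\infty}$. They also described the closing of holes at points of $\Sigma^m$, $m\le d-2$. Together these works give regularity at almost every time for $d=2$. To my knowledge it was open for $d\ge3$.

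More is known for monotone families of solutions of the classical problem $\Delta u=\chi_{\{u>0\}}$. Figalli, Ros-Oton and Serra [FRS] proved $\mathcal H^{d-4}(\Sigma_t)=0$ for a.e. $t$. The planar injection flow has only countably many singular times [FZ], and a recent preprint of S. Kim [K] treats dimension five. Results for the classical problem do not apply to (1.1), where the right-hand side $1-\eta$ contains $T$ and is in general only Lipschitz. Indeed, [CJK, §5] remarks that the $\mathcal H^{d-4}$ bound does not appear to be in reach.

### New results

**Theorem 1.** Assume only (H1) and (H2). Then $\mathcal O$ is open, $T$ is positive and locally Lipschitz on $\mathcal O$, and $\partial\Omega_t\setminus K_0=\mathcal O\cap\{T=t\}$.

This removes the interior ball condition, the time regularity of $n$, and the restriction $d\le3$. Unlike the estimate in [CKM], it is not uniform up to $K_0$.

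**Theorem 2.** For the solution of (1.1):

1. $\dim\Sigma_t\le d-\frac{13}{3}$ for a.e. $t>0$. In particular, if $d\le4$, then $\Sigma_t=\emptyset$ for a.e. $t$.
2. If $d\le4$, the set $\mathcal S=\{t:\Sigma_t\ne\emptyset\}$ satisfies $\dim\mathcal S\le\frac{3(d-1)}{10}$.

**Corollary 3.** Let $d\le4$, and suppose each point of $K_0$ lies in the closure of an open ball on which $\rho_0=1$. Then $\mathcal S$ is closed in $(0,\infty)$. For all $t$ in the open set of full measure $(0,\infty)\setminus\mathcal S$, the whole boundary $\partial\Omega_t$ is a $C^{1,\alpha}$ hypersurface.

I do not claim that $13/3$ is sharp, and the case $d=5$ of (1.1) is not settled here.

### Method and credit

Three ingredients handle the rough source.

* A local sliding lemma (§2) uses Caffarelli's paraboloid barrier.
* A space-dependent integrating factor (§3) makes the error in the source quadratic. A constant-coefficient version appears in [MPQ].
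* At points of $\Sigma^{d-1}$, the remaining error is a function of one variable up to order $7/3$ (§5).

The surrounding scheme is that of [FiS, FRS]: truncated frequency, a square as ansatz, pairing with cubic solutions, cleaning, and dimension reduction for families. We prove the versions we need.

Section 6 gives a rate of convergence at cubic points. For the Signorini problem such rates are due to [SY, CV]. I have not compared §6 with the methods of [K], and I claim nothing new for the classical problem.

## 2. The hitting time is Lipschitz

Fix $\tau$, let $\underline n\le n\le\bar n$ for $t\le\tau+1$, and put $C_0=\bar n/\underline n$.

**Lemma 2.1.** If $T(x)<t<t+\sigma\le\tau+1$, then
$$w(x,t+\sigma)-w(x,t)\ge\frac{\sigma\,w(x,t)}{C_0\,(t-T(x))}.\tag{2.1}$$

*Proof.* For $0\le s<t$ let $h_1=w(\cdot,t+\sigma)-w(\cdot,t)$ and $h_2=w(\cdot,t)-w(\cdot,s)$. In $\Omega_t$ we have $\Delta h_1\le-\sigma\underline n$ and $\Delta h_2\ge-(t-s)\bar n$. On $\partial\Omega_t$ we have $h_1\ge0=h_2$. Hence $h_1/(\sigma\underline n)\ge h_2/((t-s)\bar n)$ in $\Omega_t$. Take $s=T(x)$. ∎

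**Lemma 2.2 (sliding).** Let $t\le\tau$, $0<\kappa\le1$ and $0<\delta\le\min(1/C_0,1/(2\bar n))$. Suppose $\bar B_R(x)$ and $\bar B_R(x+\xi)$ avoid $K_0$, and $T\ge t-\delta$ on both. Suppose that on $\bar B_R(x)$,
$$|\eta(\cdot+\xi,t)-\eta(\cdot,t)|\le\frac\kappa4,\qquad |w(\cdot+\xi,t)-w(\cdot,t)|\le\frac{\kappa R^2}{16d}.$$
Then, with $\sigma=C_0\delta\kappa$,
$$w(x+\xi,t)\le w(x,t+\sigma),\qquad w(x,t)\le w(x+\xi,t+\sigma).$$

*Proof.* By symmetry it suffices to prove the first inequality. Let $u_1=w(\cdot+\xi,t)$, $u_2=w(\cdot,t+\sigma)$ and
$$\psi=(1+\kappa)u_1-u_2-\frac{\kappa}{8d}|\cdot-x|^2 .$$
By (2.1), $u_2\ge(1+\kappa)w(\cdot,t)$ on $\bar B_R(x)$. So $\psi\le0$ on $\partial B_R(x)$. Also $\psi\le0$ where $u_1=0$. In $B_R(x)\cap\{u_1>0\}$ we have $\eta(\cdot+\xi,t)\le\frac12$, and therefore
$$\Delta\psi\ge(1+\kappa)\bigl(1-\eta(\cdot+\xi,t)\bigr)-\bigl(1-\eta(\cdot,t)\bigr)-\frac\kappa4\ge0 .$$
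The maximum principle gives $\psi(x)\le0$. ∎

**Proof of Theorem 1.** Let $x_*\notin K_0$ satisfy $t_*:=\lim_{r\to0}\inf_{B_r(x_*)}T<\infty$, and take $\tau=t_*+1$. Given a small $\delta$, choose $R\le1$ so that $\bar B_{4R}(x_*)$ avoids $K_0$ and $T\ge t_*-\delta/2$ there. Put $\hat T=\min(T,t_*+\delta/2)$. For $0<|\xi|\le R$ and $s\le2R$ let
$$m(s)=\sup_{\bar B_s(x_*)}|\hat T(\cdot+\xi)-\hat T|\le\delta .$$

Let $s+r\le2R$, $x\in\bar B_s(x_*)$ and $t\le t_*+\delta/2$. On $\bar B_r(x)$, the two differences in Lemma 2.2 are at most $C(m(s+r)+|\xi|)$ and $C|\xi|$. So the lemma applies with radius $r$ and
$$\kappa=C_1\bigl(m(s+r)+|\xi|/r^2\bigr),$$
provided $\kappa\le1$. Here $C_1$ does not depend on $\delta$. The lemma gives $|\hat T(x+\xi)-\hat T(x)|\le C_0\delta\kappa$, and this bound is trivial if $\kappa>1$.

Fix $\delta$ with $C_0C_1\delta\le\frac18$. Then
$$m(s)\le\tfrac18\bigl(m(s+r)+|\xi|/r^2\bigr).$$
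Iterating with $r=2^{-j}R$, $j\ge1$, gives $m(R)\le|\xi|/R^2$. Thus $\hat T$ is Lipschitz near $x_*$. It follows that $\hat T(x_*)=t_*$ and that $T=\hat T$ near $x_*$.

This proves that $\mathcal O$ is open, that $T$ is locally Lipschitz there, and that $\partial\Omega_t\setminus K_0\subset\mathcal O\cap\{T=t\}$.

Conversely, let $x\in\mathcal O$ and $T(x)=t$. For small $r$ and $t'$ slightly larger than $t$, we have $\Delta w(\cdot,t')\ge\frac12$ in $\Omega_{t'}\cap B_r(x)$. The maximum principle for $w(\cdot,t')-|\cdot-x|^2/(4d)$ gives $\sup_{B_r(x)}w(\cdot,t')\ge r^2/(4d)$. Letting $t'\downarrow t$ shows that $x\in\partial\Omega_t$. In particular $t>0$. ∎

## 3. An integrating factor

In this section constants are locally uniform in $\mathcal O$. Since $T>0$ on $\mathcal O$, only times bounded away from $0$ are involved. By (H3) and parabolic regularity, $n\in W^{2,1}_{q,\rm loc}$ for all $q<\infty$. So $n$ is $C^{1/2}$ in $t$, and $\nabla n$ is $C^{1/2}$ in $x$. Define
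$$a(x,s,t)=\exp\int_s^tn(x,\sigma)\,d\sigma,\qquad b=-\partial_sa=n(x,s)\,a,\qquad W(x,t)=w(x,t)+\int_0^tb\,w(x,s)\,ds .$$
Then $\{W>0\}=\{w>0\}$, and $W-w$ is nondecreasing in $t$.

In $\mathcal O$ we have $\partial_s(a\eta)=b(\chi_{\Omega_s}-\eta)=b\,\Delta w$. Hence $\int_0^tb\,\Delta w\,ds=\eta(\cdot,t)$. The product rule and an integration by parts in $s$ give
$$\Delta W=\chi_{\{W>0\}}+F,\qquad F=F_1+F_2,\qquad F_1=2\int_0^t\nabla b\cdot\nabla w\,ds,\qquad F_2=\int_0^t\Delta a\,\partial_sw\,ds .$$
By (H3), $\int_s^t\Delta n=n(\cdot,t)-n(\cdot,s)+O(t-s)$. Therefore $|\Delta a|\le C(t-s)^{1/2}$.

Let $x_0\in\mathcal O$, $t_0=T(x_0)$ and $t\le t_0$. On $B_r(x_0)$, for small $r$,
$$w(\cdot,t)\le Cr^2,\qquad|\nabla w(\cdot,t)|\le Cr,\qquad w(\cdot,t)=0\ \text{ if }t\le t_0-Cr .\tag{3.1}$$
The first two bounds follow from Harnack's inequality and the gradient estimate, since $w(x_0,t)=0$ and $\Delta w$ is bounded. The third follows from Theorem 1. Consequently, on $B_r(x_0)$ and for $t\le t_0$,
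$$W-w\le Cr^3,\qquad|F_1|\le Cr^2,\qquad|F_2|\le Cr^{5/2},\qquad|F_1(\cdot,t_0)-F_1(\cdot,t)|\le Cr(t_0-t).\tag{3.2}$$

## 4. Frequency at singular points

For $x_0\in\Sigma$ put $u=u_{x_0}=W(x_0+\cdot,T(x_0))$, $\Lambda=\{u=0\}$ and $L=\{P_{x_0}=0\}$. Translate $F$ in the same way. Then
$$\Delta u=1-\chi_\Lambda+F,\qquad|F|\le C|x|^2,\qquad r^{-2}u(r\,\cdot)\to P_{x_0}\ \text{ in }C^1_{\rm loc},$$
and $\nabla u=0$ on $\Lambda$. If $x_0\in\Sigma^{d-1}$, we use coordinates $x=(x',x_d)$ with $P_{x_0}=x_d^2/2$. The words *even* and *odd* then refer to $x_d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\partial B_1)$.

For $v\in W^{2,2}$ define
$$H=\|v(r\,\cdot)\|^2,\qquad D=r^{2-d}\int_{B_r}|\nabla v|^2,\qquad D_\nu=r^{3-d}\int_{\partial B_r}v_\nu^2,$$
$$I=r^{2-d}\int_{B_r}v\,\Delta v,\qquad J=r^{2-d}\int_{B_r}(x\cdot\nabla v)\,\Delta v .$$
Integration by parts, Rellich's identity and Cauchy–Schwarz give
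$$rH'=2(D+I),\qquad rD'=2(D_\nu-J),\qquad(D+I)^2\le HD_\nu .\tag{4.1}$$

**Lemma 4.1** (after [We, Mo]). Let $P\in\mathcal P$ and $v=u-P$. For small $r$, we have $D-2H\ge-Cr^6$, and $r^{-4}H+Cr^2$ is nondecreasing. The constants are independent of $P$ and locally uniform in $x_0$.

*Proof.* On $\Lambda$ we have $v\le0$ and $2v=x\cdot\nabla v$. So $I\ge-Cr^6$ and $|2I-J|\le Cr^6$. By (4.1),
$$\tfrac12r^5\bigl(r^{-4}(D-2H)\bigr)'=\bigl[D_\nu-4(D+I)+4H\bigr]+2I-J\ge-Cr^6 .$$
Moreover $r^{-4}(D-2H)\to0$, because $P_{x_0}-P$ is a harmonic quadratic form. This proves the first claim. The second follows from $r^5(r^{-4}H)'=2(D-2H+I)$. ∎

We record two consequences. First, if $x_k\to x_0$ in $\Sigma$ and $r_k\to0$, then
$$P_{x_k}\to P_{x_0},\qquad r_k^{-2}u_{x_k}(r_k\,\cdot)\to P_{x_0}\quad\text{locally uniformly}.\tag{4.2}$$
Indeed, by continuity the monotone quantity for $u_{x_k}-P_{x_0}$ is small at a fixed small radius. It is then small at all smaller radii.

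Second, compare the monotone quantity with its limit at $r=0$. For $v=u-P_{x_0}$ and every $P\in\mathcal P$, this gives
$$2\langle v(r\,\cdot),P_{x_0}-P\rangle\ge-r^{-2}H(r)-Cr^4 .\tag{4.3}$$

### Models

A *model* at $x_0\in\Sigma$ is a function $U\ge0$ defined near $0$ such that $v=u-U$ satisfies
$$\Delta v=-\chi_\Lambda+G,\qquad|G|\le C|x|^{\beta-2},\tag{4.4}$$
and which is of one of the following two types.

* **Type I.** Here $U=P_{x_0}$, $\beta=4$ and $\gamma=3$. If $x_0\in\Sigma^{d-1}$, put $\zeta=x_d$.
* **Type II.** Here $x_0\in\Sigma^{d-1}$, $v=O(|x|^3)$, and $U=\frac12\zeta^2+\Phi(\zeta)$. The function $\zeta=x_d+O(|x|^2)$ is a polynomial of degree at most three. The function $\Phi\in C^2$ satisfies $\Phi(0)=\Phi'(0)=0$ and $|\Phi''(s)|\le Cs^2$. We take $\beta=13/3$ and a fixed $\gamma\in(4,13/3)$.

Type II models are constructed in §5. Set
$$N(r)^2=H+\mu r^{2\gamma},\qquad\phi(r)=\frac{D+\gamma\mu r^{2\gamma}}{N^2}.$$
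For type II take $\mu=1$. For type I take $\mu\ge1$ so large that $\phi\ge2$, which is possible by Lemma 4.1.

**Lemma 4.2.** For small $r$:

(a) We have $N(s)\le CN(r)$ for $s\le r$, $\ r^{-d}\int_{B_r}|v|\le CN(r)$, and
$$\sup_{B_{3r/2}}|v|+D(r)^{1/2}+r^{2-d}|\Lambda\cap B_r|\le CN(2r).$$

(b) If $x_0\in\Sigma^{d-1}$, then $v\ge-CN(2r)|\zeta|/r$ in $B_r$, and $|\zeta|\le CN(2r)/r$ on $\Lambda\cap B_r$.

*Proof.* (a) Since $v\le0$ on $\Lambda$, Kato's inequality gives $\Delta|v|\ge-|G|$ and $\Delta v_+\ge-|G|$. So $|v|+Cr^{\beta-2}|x|^2$ is subharmonic in $B_{2r}$. As $r^\beta\le N(r)$, the bounds on $N(s)$ and $|v|$ follow. Caccioppoli's inequality, using $v\Delta v\ge-|vG|$, bounds $D$. Testing (4.4) with a cutoff function bounds $|\Lambda\cap B_r|$.

(b) We have $\Delta v\le Cr^{\beta-2}$, and $v\ge0$ on the smooth hypersurface $\{\zeta=0\}$. The standard boundary barrier on each side gives the first bound. The second follows because $v=-U\le-\zeta^2/4$ on $\Lambda$. ∎

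**Lemma 4.3.** Each model has a *frequency* $\lambda\le\gamma$ such that $N(Rr)/N(r)\to R^\lambda$ as $r\to0$, for every $R>0$. For small $s\le r$,
$$C^{-1}(s/r)^{\lambda+1/2}\le N(s)/N(r)\le C(s/r)^\lambda.\tag{4.5}$$
In particular $N(r)=r^{\lambda+o(1)}$ and $N(r)\le Cr^\lambda$. We have $\lambda\ge2$ for type I and $\lambda\ge3$ for type II.

*Proof.* The relations (4.1) remain true with $H,D,D_\nu$ replaced by $N^2$, $D+\gamma\mu r^{2\gamma}$, $D_\nu+\gamma^2\mu r^{2\gamma}$. They give
$$\frac{rN'}N=\phi+\frac I{N^2},\qquad\frac r2\phi'\ge\frac{I^2}{N^4}+\frac{\phi I-J}{N^2}.\tag{4.6}$$
Let $\theta=\beta-\gamma$. We claim that $\phi$ has a finite limit $\lambda$ at $0$, and that
$$\phi\ge\lambda-Cr^\theta,\qquad \frac I{N^2}\ge-Cr^\theta,\qquad\int_0\frac{I^2}{N^4}\frac{dr}r<\infty.\tag{4.7}$$
Given this, integrating the first relation in (4.6) yields the limit $R^\lambda$ and (4.5). The bounds on $\lambda$ follow from $N\ge r^\gamma$, from $\phi\ge2$ for type I, and from $N\le Cr^3$ for type II.

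*Type I.* The contribution of $\Lambda$ to $\phi I-J$ is $(\phi-2)r^{2-d}\int_{\Lambda\cap B_r}P_{x_0}\ge0$. By Lemma 4.2(a), the contribution of $G$ is at least $-Cr^4(\phi N+D^{1/2})\ge-Cr\phi N^2$. Hence
$$\phi'\ge \frac{2I^2}{rN^4}-C\phi .$$
Similarly $I\ge-CrN^2$. This proves the claim.

*Type II.* On $\Lambda\cap B_r$, Lemma 4.2(b) gives $|\zeta|\le CN(2r)/r\le Cr^2$. So on that set
$$|v|+|x\cdot\nabla v|=U+|x\cdot\nabla U|\le C|\zeta|(|\zeta|+r^2)\le CrN(2r).$$
With Lemma 4.2(a), this gives $|I|+|J|\le Cr^\theta N(2r)^2$. Put $g(r)=N(2r)^2/N(r)^2\ge c$. Then
$$\phi\le Cg,\qquad r\phi'\ge-Cr^\theta g^2,\qquad|I|/N^2\le Cr^\theta g.\tag{4.8}$$
It remains to bound $g$.

Since $N\ge r^\gamma$, there are arbitrarily small $r_1$ with $N(4r_1)\le4^{\gamma+1}N(r_1)$. For these, $g,\phi\le K$ on $[r_1,2r_1]$, with $K$ independent of $r_1$. Suppose $r\le r_1$ and $g\le4^{K+2}$ on $[r,2r_1]$. If $r_1$ is small, (4.6) and (4.8) give $sN'(s)/N(s)\le K+1$ on that interval. Hence $g(r)\le4^{K+1}$. By continuity, $g\le4^{K+2}$ on $(0,2r_1]$. ∎

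**Lemma 4.4 (cleaning).** Suppose $x_0$ has a model of frequency $\lambda$. Then $T(x)\le T(x_0)+C|x-x_0|^{\lambda-1}$ near $x_0$. If $\dim L\le d-2$, the exponent can be replaced by $\lambda-\varepsilon$, for any $\varepsilon>0$.

*Proof.* Take $x_0=0$, $t_0=T(0)$ and $r=|x|$, and suppose $\sigma=T(x)-t_0>0$. The function $h=w(\cdot,t_0+\sigma)-w(\cdot,t_0)\ge0$ satisfies $\Delta h\le\chi_\Lambda$. So $\Delta(v+h)\le G$, while $(v+h)(x)\le0$. The Poisson formula in $B_{2r}$ gives
$$r^{1-d}\int_{\partial B_{2r}}h\le CN(2r)\le Cr^\lambda .$$
By (2.1) and Theorem 1, $h\ge c\sigma w(\cdot,t_0)/r$ on $\partial B_{2r}$. So the left side is at least $c\sigma r$, which proves the first claim.

Now let $\dim L\le d-2$. Then $L\cap\partial B_1$ has zero capacity in the sphere. For small $\vartheta$, the cone $\mathcal C=\{y:\operatorname{dist}(y,L)>\vartheta|y|\}$ therefore carries a positive harmonic function $\psi$ that is homogeneous of some degree in $[0,\varepsilon]$ and vanishes on $\partial\mathcal C\setminus\{0\}$.

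For a small fixed $r_1$, the set $(\bar{\mathcal C}\cap\bar B_{r_1})\setminus\{0\}$ lies in $\Omega_{t_0}$, where $h$ is superharmonic. By (2.1), $h\ge c\sigma$ on $\bar{\mathcal C}\cap\partial B_{r_1}$. Hence $h\ge c\sigma\psi$ in $\mathcal C\cap B_{r_1}$, and the left side above is at least $c\sigma r^\varepsilon$. ∎

### Blow-ups

Let $L=\{x_d=0\}$. A *Signorini solution* is a continuous $q\in H^1_{\rm loc}(\mathbb R^d)$ such that $q\ge0$ on $L$, $\Delta q\le0$, and $\Delta q=0$ outside $L\cap\{q=0\}$. Its odd part is harmonic, its even part is a Signorini solution, and $|q|$ is subharmonic.

For a symmetric $(d-1)\times(d-1)$ matrix $A$ put
$$Q_A=|x_d|\Bigl(\frac{\operatorname{tr}A}3x_d^2-x'\cdot Ax'\Bigr),\qquad\text{so that}\qquad\Delta Q_A=-2(x'\cdot Ax')\,\mathcal H^{d-1}|_L .$$
We use two known results.

* **(S1)** For a nonzero harmonic function or Signorini solution, $rH'/(2H)$ is nondecreasing. If it is constant, the function is homogeneous of that degree [PSU, Ch. 9].
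* **(S2)** Let $q\ne0$ be an even $\lambda$-homogeneous Signorini solution. Then $\lambda\notin(2,3)$ [FrS]. If $\lambda=2$, then $q$ is a harmonic polynomial [GP]. If $\lambda=3$, then $q=Q_A$ with $A\ge0$ [FRS]. If $d=2$, then $\lambda\notin(3,7/2)$ [PSU, Ch. 9].

Let $E\subset\Sigma^m$, with a model of the same type chosen at each point. Call $E$ *uniform* if it is relatively compact in $\mathcal O$ and the following can be chosen independently of the point:

* the constants and radii in the definition of the model, including $\mu$ and a bound on the coefficients of $\zeta$;
* the constants and radii in Lemma 4.2 and in (4.5).

Every such $E$ is a countable union of uniform sets. A subscript $x$ will indicate the base point.

**Lemma 4.5.** Let $x_k\to x_0$ in a uniform set, let $r_k\to0$, and let $\epsilon_k\ge N_{x_k}(r_k)$. Then $q_k=v_{x_k}(r_k\,\cdot)/\epsilon_k$ is locally bounded. A subsequence converges to some $q$, weakly in $H^1_{\rm loc}$, in $L^2$ of every sphere, and locally uniformly off $L$.

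(a) The limit $q$ is harmonic if $\dim L\le d-2$. It is a Signorini solution if $\dim L=d-1$.

(b) For type I models, if $q$ is a harmonic quadratic form and $q\ge0$ on $L$, then $q=0$.

*Proof.* The bounds follow from Lemma 4.2(a) and (4.5). By (4.2), the rescaled contact sets accumulate only on $L$. The rescaled error $G$ is $O(r_k^{\beta-\gamma})$. This gives the convergence. It also shows that $q$ is harmonic off $L$, that $q$ is superharmonic, and that $q_+$ is subharmonic.

(a) If $\dim L\le d-2$, then $L$ is removable for bounded harmonic functions. If $\dim L=d-1$, Lemma 4.2(b) gives $q\ge-C|x_d|$ locally. So $q_-$ is continuous and vanishes on $L$. The precise representative of $q=q_+-q_-$ is then both lower and upper semicontinuous. On $\{q>0\}$ it is both superharmonic and subharmonic.

(b) Divide (4.3) at $x_k$ by $\epsilon_k$ and use (4.2). This gives $\langle q,P_{x_0}-P\rangle\ge0$ for all $P\in\mathcal P$. Since $q\ge0$ on $L$, the form $P_{x_0}+sq+Cs^2|x|^2$ is nonnegative for $s>0$. Normalizing it gives $P\in\mathcal P$ with $P=P_{x_0}+sq+O(s^2)$. Hence $-s\|q\|^2+O(s^2)\ge0$, and $q=0$. ∎

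A *blow-up* at $x_0$ is such a limit with $x_k=x_0$ and $\epsilon_k=N(r_k)$. Along a subsequence $\mu r_k^{2\gamma}/N(r_k)^2\to\ell$, and $\ell=0$ if $\lambda<\gamma$. By Lemma 4.3, $\|q(R\,\cdot)\|^2=(1-\ell)R^{2\lambda}$. So by (S1) **every blow-up is $\lambda$-homogeneous, and it has norm one if $\lambda<\gamma$.**

Combining this with (S2) and Lemma 4.5, the type I frequency is $2$ or $3$, and it equals $3$ on $\Sigma^0\cup\Sigma^{d-1}$. By Lemma 4.2, at each point of $\Sigma^{d-1}$ we have, near $0$,
$$\bar v:=u-\tfrac12x_d^2=O(|x|^3),\qquad\Lambda\subset\{|x_d|\le C|x|^2\}.\tag{4.9}$$

## 5. The top stratum

Fix $x_0=0\in\Sigma^{d-1}$ and put $t_0=T(0)$.

### The cubic term

If $Q$ is $j$-homogeneous, Green's identity gives
$$\frac d{dr}\Bigl(r^{-j}\langle v(r\,\cdot),Q\rangle\Bigr)=r^{1-d-2j}\int_{B_r}(Q\,\Delta v-v\,\Delta Q).\tag{5.1}$$
Let $Q$ be the sum of some $Q_\Theta$ and an odd homogeneous harmonic cubic. By (4.9), $|Q|\le Cr^4$ on $\Lambda\cap B_r$, and $|\Lambda\cap B_r|\le Cr^{d+1}$. Therefore
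$$\frac d{dr}\Bigl(r^{-3}\langle\bar v(r\,\cdot),Q\rangle\Bigr)=2r^{-d-5}\int_{L\cap B_r}u\;x'\cdot\Theta x'+O(1).\tag{5.2}$$
The quantity being differentiated is bounded, and $u\ge0$. Taking $\Theta=\mathrm{Id}$ shows that $u|x|^{-d-2}$ is integrable on $L$ near $0$. So the right side of (5.2) is integrable near $r=0$ for every $\Theta$, and the pairing has a limit for every such $Q$.

By (S2), every subsequential limit of $r^{-3}\bar v(r\,\cdot)$ belongs to the space of these $Q$. The limit is therefore unique:
$$r^{-3}\bar v(r\,\cdot)\to p_3+Q_A,\qquad p_3\text{ an odd harmonic cubic},\quad A\ge0.\tag{5.3}$$

### The error is almost one-dimensional

**Lemma 5.1.** There is a function $f$ of one variable such that
$$F(x)=f(x_d)+O(|x|^{7/3}),\qquad|f(s)|\le Cs^2,\qquad[f]_{C^{1/2}(-r,r)}\le Cr^{3/2}.$$

*Proof.* Let $r$ be small, let $R=r^{1/3}$, and let $\xi\in L$ with $0<|\xi|\le r$. Choose $C_1$ so that $w(\cdot,s)=0$ on $B_{3r}$ for $s\le t_0-C_1r$. Fix $s\in[t_0-C_1r,t_0]$.

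By (4.9), (3.2) and the Lipschitz continuity of $w$ in time, $g=w(\cdot,s)-x_d^2/2$ is $O(R^3)$ on $B_{6R}$. There $\Delta g=-\chi_{\{w(\cdot,s)=0\}}-\eta$ and $0\le\eta\le CR$, so $g\Delta g\ge-CR^4$. By Caccioppoli's inequality, the mean of $|\nabla g|^2$ on $B_{5R}$ is at most $CR^4$.

Consider
$$g_\xi=g(\cdot+\xi)-g=w(\cdot+\xi,s)-w(\cdot,s).$$
The mean of $|g_\xi|$ on $B_{4R}$ is at most $CR^2|\xi|$. Since $\eta$ is Lipschitz, Kato's inequality gives $\Delta|g_\xi|\ge-C|\xi|$. Hence $|g_\xi|\le CR^2|\xi|$ on $B_{3R}$.

Lemma 2.2 now applies at each $x\in B_{2r}$, with $\kappa=C|\xi|$ and $\delta=CR$. With $\sigma=Cr^{4/3}$ we obtain
$$w(x+\xi,s)\le w(x,s+\sigma),\qquad w(x,s)\le w(x+\xi,s+\sigma).$$
These inequalities are trivial for $s<t_0-C_1r$, so they hold for all $s\le t_0$. They imply
$$\int_0^{t_0}|\chi_{\Omega_s}(x+\xi)-\chi_{\Omega_s}(x)|\,ds\le\sigma,\qquad\int_0^{t_0}|w(x+\xi,s)-w(x,s)|\,ds\le C\sigma r^2.\tag{5.4}$$
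For the second bound, integrate $(w(x+\xi,s)-w(x,s))_+\le w(x+\xi,s)-w(x+\xi,s-\sigma)$ and its symmetric counterpart, and use (3.1).

Define the vector field
$$Z(x)=2\int_0^{t_0}w(x,s)\,\nabla b(0,s,t_0)\,ds .$$
Since $\nabla b$ is $C^{1/2}$ in $x$, (3.1) and (3.2) give $F=\operatorname{div}Z+O(|x|^{5/2})$. By (5.4) and (H1), $Z_\xi=Z(\cdot+\xi)-Z$ satisfies $|Z_\xi|\le C\sigma r^2$ and $|\Delta Z_\xi|\le C(\sigma+r^2)$ on $B_{2r}$. Thus $|\nabla Z_\xi|\le C\sigma r=Cr^{7/3}$ on $\bar B_r$.

Put $f(s)=(\operatorname{div}Z)(se_d)$. Taking $r=|x|$ and $\xi=-(x',0)$ proves the first claim. The bounds on $f$ follow from interior estimates, since $|Z|\le Cr^3$ and $|\Delta Z|\le Cr$ on $B_{2r}$. ∎

### The type II model

**Lemma 5.2.** There is a type II model with $U=\frac12x_d^2+p_3+O(|x|^4)$ such that, if its frequency is less than $\gamma$, all its blow-ups are even.

*Proof.* The map $\pi\mapsto\Delta(x_d^2\pi)$ on quadratic forms is injective, by uniqueness for the Cauchy problem, and hence bijective. Choose $\pi$ with $\Delta(x_d^2\pi)=-\frac12\Delta\bigl((p_3/x_d)^2\bigr)$. For an odd homogeneous harmonic quartic $p_4$, put
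$$\zeta=x_d+\frac{p_3}{x_d}+\frac{p_4}{x_d}+x_d\pi .$$
Then $\Delta(\zeta^2/2)=1+O(|x|^3)$. Let $\Phi''=f$ with $\Phi(0)=\Phi'(0)=0$. Lemma 5.1 gives
$$\Delta\bigl(\Phi(\zeta)\bigr)=f(\zeta)|\nabla\zeta|^2+\Phi'(\zeta)\Delta\zeta=f(x_d)+O(|x|^{5/2})=F+O(|x|^{7/3}).$$
So $U=\frac12\zeta^2+\Phi(\zeta)$ is a type II model.

Start with $p_4=0$, and keep this choice if $\lambda<4$. If $\lambda\ge4$, let $Q$ be an odd harmonic quartic. By (5.1), (4.9) and Lemma 4.2(a),
$$\Bigl|\frac d{dr}\Bigl(r^{-4}\langle v(r\,\cdot),Q\rangle\Bigr)\Bigr|\le Cr^{-4}N(2r)+Cr^{\beta-5}\le Cr^{-2/3}.$$
So the pairing converges, with error $O(r^{1/3})$. Introducing $p_4$ changes $U$ by $p_4+O(|x|^5)$, and we choose $p_4$ so that all these limits vanish. The new model still has $\lambda\ge4$, and it satisfies $\langle v(r\,\cdot),Q\rangle=O(r^{13/3})$.

The odd part of a blow-up is harmonic and $\lambda$-homogeneous, so it vanishes unless $\lambda\in\{3,4\}$. If $\lambda=4$, it vanishes by the last estimate, since $N(r)=r^{4+o(1)}$. If $\lambda=3$, it vanishes because (5.2) and (5.3) give $\langle v(r\,\cdot),Q\rangle=O(r^4)$ for odd harmonic cubics $Q$. ∎

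From now on we use this model on $\Sigma^{d-1}$ and the type I model on the other strata. We write $\lambda(x)$ for the frequency at $x$.

## 6. Cubic points

Keep $0\in\Sigma^{d-1}$ and put $z=\bar v-p_3-Q_A$. By (4.9) and $A\ge0$, both $\tilde z=z$ and $\tilde z=\bar v-p_3$ satisfy, in $B_r$,
$$\tilde z=u\ge0\text{ on }L,\qquad|\tilde z|\le Cr^4\text{ on }\Lambda,\qquad\Delta\tilde z\ge-Cr^2\text{ off }\Lambda,\qquad\Delta\tilde z\le Cr^2\text{ off }L.\tag{6.1}$$

Let $r_k\to0$ and $r_k^4\ll\epsilon_k\le r_k^2$, and suppose that $z_k=\tilde z(r_k\,\cdot)/\epsilon_k$ is locally bounded. On any fixed ball, put $\delta_k=Cr_k^4/\epsilon_k\to0$ with $C$ large. Then (6.1) and the boundary barrier give
$$\Delta(z_k-\delta_k)_+\ge-\delta_k,\qquad z_k\ge-C|x_d|.\tag{6.2}$$

**Lemma 6.1.** Suppose in addition that $z_k\to Q_\Theta$ locally uniformly off $L$. Then the convergence is locally uniform on $\mathbb R^d$. If $y_k\in L$ and $y_k\to y$ with $y\cdot\Theta y>0$, then $u(r_ky_k)\le Cr_k^4$ for large $k$. Here $C$ depends only on a bound for $|y|$ and on the constants in (4.9) and (6.1).

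*Proof.* The functions $(z_k-\delta_k)_+$ converge in $L^1_{\rm loc}$ to a continuous function that vanishes on $L$. By (6.2) and the mean value inequality, $z_k(x_k)\to0$ whenever $x_k$ tends to a point of $L$. This proves the first claim.

For the second, let $\psi=|x'-y_k|^2-d\,x_d^2$, so that $\Delta\psi=-2$. Consider the cylinder $\{|x'-y_k|<s,\ |x_d|<s/(2d)\}$. For small fixed $s$ we have $Q_\Theta\le-c|x_d|$ in it, and hence $z_k<\psi$ on its boundary for large $k$.

Off the rescaled contact set, $z_k-\psi$ is subharmonic. On that set $|x_d|\le Cr_k$, so
$$z_k-\psi\le Cr_k^4/\epsilon_k+Cr_k^2\le Cr_k^4/\epsilon_k .$$
The maximum principle gives $z_k(y_k)\le Cr_k^4/\epsilon_k$. ∎

**Lemma 6.2.** There is no function $S$ with $r^4\ll S(r)\le r^2$ having the following property: every sequence $r_k\to0$ has a subsequence along which $z(r_k\,\cdot)/S(r_k)$ converges locally uniformly to some $Q_\Theta\ne0$.

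*Proof.* Suppose $S$ exists. Define
$$M(r)=\frac2{d+4}\int_{L\cap B_r}u\,\frac{x'\otimes x'}{|x'|^{d+4}} .$$
This is finite by §5, and $M(0+)=0$. Integrating (5.2) from $0$ gives, for each symmetric $\Theta'$,
$$r^{-3}\langle z(r\,\cdot),Q_{\Theta'}\rangle=\operatorname{tr}(M(r)\Theta')+O\Bigl(r+r^{-3}\sup_{L\cap B_r}u\Bigr).$$
The error is $o(S(r)/r^3)$, because $u=z$ on $L$ and every limit $Q_\Theta$ vanishes there.

Give the symmetric matrices the inner product $(\Theta,\Theta')_*=\langle Q_\Theta,Q_{\Theta'}\rangle$. Define $\Theta_r$ by $(\Theta_r,\Theta')_*=\operatorname{tr}(M(r)\Theta')$ for all $\Theta'$. Along each subsequence in the hypothesis, $r_k^3\Theta_{r_k}/S(r_k)\to\Theta\ne0$. In particular $|\Theta_r|_*/r\to\infty$.

Fix $\varepsilon>0$. By Lemma 6.1 and a subsequence argument, for all small $r$,
$$u\le Cr^4\quad\text{on }\{x\in L\cap\partial B_r:\ x'\cdot\Theta_rx'\ge\varepsilon r^2|\Theta_r|_*\}.$$
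Consequently
$$\frac d{dr}|\Theta_r|_*=\frac{2r^{-d-4}}{d+4}\int_{L\cap\partial B_r}u\,\frac{x'\cdot\Theta_rx'}{|\Theta_r|_*}\le\varepsilon\operatorname{tr}M'(r)+C .$$
We have $\operatorname{tr}M(r)\le C_d|\Theta_r|_*$ with a dimensional constant $C_d$. Integrating from $0$ gives $|\Theta_r|_*\le C_d\varepsilon|\Theta_r|_*+Cr$. For small $\varepsilon$ this contradicts $|\Theta_r|_*/r\to\infty$. ∎

**Proposition 6.3.** If $\lambda(0)=3$, then $A\ne0$ and
$$u=\tfrac12x_d^2+p_3+Q_A+O(|x|^{7/2}).$$

*Proof.* If $A=0$, then $z=v+O(|x|^4)$. By Lemma 5.2 and (S2), all blow-ups of $v$ have the form $Q_\Theta\ne0$. In view of Lemma 6.1, the choice $S=N$ contradicts Lemma 6.2. So $A\ne0$.

Let $X(r)=\sup_{B_r}|z|\le Cr^3$, and suppose that $X(r)/r^{7/2}$ is unbounded as $r\to0$. For a small fixed $r_0$ put
$$\omega(s)=\max(s^{5/2},s^{7/2}),\qquad S(r)=\max_{0<\varrho\le r_0}\frac{X(\varrho)}{\omega(\varrho/r)} .$$
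Then $S(r)\le Cr^3$ and $S(r)/r^{7/2}\to\infty$. We show that $S$ contradicts Lemma 6.2.

*Every limit is some $Q_\Theta$.* Let $r_k\to0$ and $z_k=z(r_k\,\cdot)/S(r_k)$. Then $|z_k(x)|\le\omega(|x|)$. A subsequence converges locally uniformly off $L$ to a function $q$ that is harmonic off $L$.

Apply Lemma 6.1 to $\bar v-p_3$ with $\epsilon_k=r_k^3$. It shows that $z_k\to0$ locally uniformly on $L\setminus\ker A$. By (6.2) and the boundary barrier, $|q|\le C|x_d|$ near each point of $L\setminus\ker A$.

The subspace $\ker A\subset L$ has codimension at least two in $\mathbb R^d$. So the odd reflection of $q$ from either half-space is an entire harmonic function. Since $|q|\le\omega(|x|)$, it is a homogeneous cubic. Thus $q$ is the sum of some $Q_\Theta$ and an odd harmonic cubic. The latter vanishes, because $\langle z(r\,\cdot),Q\rangle=O(r^4)$ for odd harmonic cubics $Q$. By Lemma 6.1 the convergence is locally uniform.

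*Every limit is nonzero.* Let $\varrho_k$ attain the maximum defining $S(r_k)$. Then $\varrho_k\to0$, since $S(r)/r^{7/2}\to\infty$. From $\omega(ss')\le\omega(s)\omega(s')$ we get $S(\varrho_k)=X(\varrho_k)$. So the limits along $\varrho_k$ are nonzero and $3$-homogeneous. It follows that $X(2\varrho_k)/X(\varrho_k)\to8$ and $X(\varrho_k/2)/X(\varrho_k)\to1/8$.

If $\varrho_k\ge2r_k$, halving $\varrho_k$ would multiply the maximized quotient by $\sqrt2+o(1)$. If $\varrho_k\le r_k/2$, doubling it would do the same. Hence $\varrho_k/r_k\in[\frac12,2]$ for large $k$, and $\sup_{B_2}|z_k|\ge\omega(\frac12)$. ∎

**Lemma 6.4.** The set $\{x\in\Sigma^{d-1}:\lambda(x)=3\}$ is a countable union of sets on which $|T(x)-T(y)|\le C|x-y|^{5/2}$.

*Proof.* Split the set into relatively compact pieces of small diameter on which the expansion in Proposition 6.3 holds with uniform constants and bounded coefficients. Let $0$ and $y$ lie in one piece, with $t_1=T(y)\le T(0)=t_0$. Put $r=|y|$ and $h=W(\cdot,t_0)-W(\cdot,t_1)\ge0$.

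Write $P_y(x-y)=\frac12(\nu x_d+\ell(x'))^2$, where $\ell$ is affine, $\nu\ge0$ and $\nu^2+|\nabla\ell|^2=1$. Since $h\ge0$,
$$(\nu x_d+\ell)^2\le x_d^2+Cr^3\quad\text{in }B_{4r}.$$
Setting $x_d=0$ gives $1-\nu^2\le Cr$. Setting $x_d=\pm r$ then gives $|\ell|\le Cr^2$ for $|x'|\le2r$. Thus $|\nabla\ell|\le Cr$ and $|y_d|\le Cr^2$.

It follows that the even part of $P_y(x-y)$ is $x_d^2/2+O(r^4)$ in $B_{2r}$. Rotate the cubic terms at $y$ by an angle $O(r)$ so that their plane is parallel to $L$, and move their center to $(y',0)$. This changes them by $O(r^4)$. So for some symmetric $A'$, the even part of $h$ in $B_{2r}$ is
$$h_e=\Pi+O(r^{7/2}),\qquad\Pi=Q_A(x)-Q_{A'}(x'-y',x_d).$$

In $\{x_d>0\}$, $\Pi$ is a harmonic polynomial of degree at most three. It vanishes on $L$, and $\partial_d\Pi(y',0)=-y'\cdot Ay'\le0$. Any such polynomial satisfies $\sup_{B_{2r}^+}|\Pi|\le C\sup_{B_{2r}^+}\Pi_-$. Otherwise scaling and compactness would produce a nonzero nonnegative one, contrary to Hopf's lemma.

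As $h_e\ge0$, we conclude that $h\le2h_e\le Cr^{7/2}$ in $B_{2r}$. On the other hand, (2.1) gives
$$h(re_d)\ge w(re_d,t_0)-w(re_d,t_1)\ge c\,(t_0-t_1)\,r .$$
Hence $t_0-t_1\le Cr^{5/2}$. ∎

## 7. Dimension reduction

**Lemma 7.1** (cf. [FRS, §7]). Let $E\subset\mathbb R^d$ and $\lambda:E\to\mathbb R$. Suppose that for each $x\in E$ and $\varepsilon>0$ there is $\delta>0$ with the following property. For each $r<\delta$, the set $\{y\in E\cap\bar B_r(x):|\lambda(y)-\lambda(x)|<\delta\}$ lies within $\varepsilon r$ of some $m$-plane. Then $\dim E\le m$.

*Proof.* Fix $s>m$ and a small $\varepsilon$. Split $E$ into countably many pieces on each of which one $\delta$ works, with the diameter and the oscillation of $\lambda$ less than $\delta$. The part of a piece in a ball of radius $r<\delta$ centered on it is covered by $C\varepsilon^{-m}$ balls of radius $\varepsilon r$ centered on it. If $C\varepsilon^{s-m}\le\frac12$, iteration shows that the piece is $\mathcal H^s$-null. ∎

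**Proposition 7.2.**

(a) $\dim\{x\in\Sigma^{d-2}:\lambda(x)=2\}\le d-3$.

(b) $\dim\{x\in\Sigma^{d-1}:\lambda(x)<\gamma\}\le d-2$.

(c) $\dim\{x\in\Sigma^{d-1}:3<\lambda(x)<7/2\}\le d-3$.

If $d=2$, the sets in (a) and (c) are empty.

*Proof.* The last statement follows from Lemma 4.5(b) and (S2).

To each blow-up $Q$ we attach a subspace $V(Q)\subset L$. In case (a) it is the kernel of the quadratic form $Q|_L$. Its dimension is at most $d-3$ by Lemma 4.5(b). In cases (b) and (c) it is $\{y\in L:\partial_yQ=0\}$. Its dimension is at most $d-2$, since a nonzero solution of degree $\lambda\ge3$ cannot depend on $x_d$ alone. In case (c) its dimension is at most $d-3$, by the planar case of (S2).

By countable decomposition, it suffices to treat a uniform set $E$ with two more properties.

* For $r\le r_0$ and $x\in E$, the norm of $v_x(r\,\cdot)$ is at least $N_x(r)/2$. In cases (b) and (c), the same holds for its even part (Lemma 5.2).
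* In cases (b) and (c), $|T(x)-T(y)|\le C|x-y|^2$ on $E$ (Lemma 4.4).

**Claim.** Let $0\in E$ and $x_k\in E$, with $|x_k|\le r_k\to0$. Suppose that $y_k=x_k/r_k\to y$, that $\lambda(x_k)\to\lambda:=\lambda(0)$, and that $v_0(r_k\,\cdot)/N_0(r_k)\to Q$. Then $y\in V(Q)$.

The claim implies the hypothesis of Lemma 7.1. Indeed, if that hypothesis failed along radii $r_k$, we could pass to a blow-up $Q$ and test with a plane containing $V(Q)$. It remains to prove the claim.

Put $t_k=T(x_k)$ and $t_0=T(0)$. We may assume that $t_k-t_0$ has a fixed sign. Either $W(x_k,t_0)=0$ or $W(0,t_k)=0$, so (4.2) gives $y\in L$.

Let $\epsilon_k=N_0(r_k)+N_{x_k}(r_k)$. By Lemma 4.5, along a subsequence,
$$q_k=\frac{v_0(r_k\,\cdot)}{\epsilon_k}\to q,\qquad\tilde q_k=\frac{v_{x_k}(r_k\,\cdot)}{\epsilon_k}\to\tilde q,$$
and $q$ is a multiple of $Q$. We have $\tilde q_k(\cdot-y_k)-q_k=h_k+g_k$, where
$$h_k=\frac{W(r_k\,\cdot,t_k)-W(r_k\,\cdot,t_0)}{\epsilon_k},\qquad g_k=\frac{U_0(r_k\,\cdot)-U_{x_k}(r_k\cdot-x_k)}{\epsilon_k}.$$

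In case (a), $g_k$ is harmonic. In the other cases, (4.4), (3.2) and $|t_k-t_0|\le Cr_k^2$ give $|\Delta g_k|\le Cr_k^{\beta-\gamma}$ locally. Since $h_k$ has a sign, $g_k$ is locally bounded from one side. Also $g_k(0)\le0\le g_k(y_k)$. By Harnack's inequality, a subsequence of $g_k$ converges locally uniformly to a harmonic function $g$.

We have $g_k\le0$ on the zero set of the first rescaled model and $g_k\ge0$ on that of the second. Both zero sets converge to $L$, so $g=0$ on $L$. We conclude that
$$h:=\tilde q(\cdot-y)-q-g\quad\text{has a sign.}$$

*Case (a).* Here $h$ is harmonic, hence constant. By (4.5), $\tilde q$ is a quadratic form. Since $\tilde q(\cdot-y)-q$ is constant on $L$, we get $\tilde q=q$ on $L$, and $y$ lies in the kernel of $q|_L$. If $q$ were zero, Lemma 4.5(b) would give $\tilde q=0$. This is impossible because $\|q\|+\|\tilde q\|\ge\frac12$. So $y\in V(Q)$.

*Cases (b) and (c).* Here $g$ is odd and $q$ is even. Taking even parts, $h_e=\tilde q_e(\cdot-y)-q$ has a sign and is harmonic off $L$. By the Poisson representation of nonnegative harmonic functions in a half-space, the mean of $|h_e|$ on $B_R$ is at most $CR$ for $R\ge1$.

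Since $|\tilde q_e|$ is subharmonic, it follows that $\|\tilde q_e(R\,\cdot)\|\le CR^\lambda$ for $R\ge1$. The same bound holds for $R\le1$, by (4.5) and $\lambda(x_k)\to\lambda$. By (S1), $\tilde q_e$ is $\lambda$-homogeneous. Hence, in $L^1(B_1)$,
$$\tilde q_e(\cdot-y/R)-q=R^{-\lambda}h_e(R\,\cdot)=O(R^{1-\lambda}).$$
Letting $R\to\infty$ gives $\tilde q_e=q$. Multiplying by $R$ and using $\lambda\ge3$ then gives $\partial_yq=0$. Finally $\|q\|+\|\tilde q_e\|\ge\frac12$, so $q\ne0$ and $y\in V(Q)$. ∎

## 8. Conclusion

**Proof of Theorem 2.** We use a covering fact from [FRS, §7]. Suppose $\dim E\le m$ and $|T(x)-T(y)|\le C|x-y|^k$ on $E$. Then $\dim T(E)\le m/k$. Moreover, for a.e. $t$, the set $E\cap\{T=t\}$ has dimension at most $m-k$, and it is empty if $m<k$.

To see this, take $s>m$ and cover $E$ by subsets $E_i$ with $\sum_i(\operatorname{diam}E_i)^s$ arbitrarily small. Each $T(E_i)$ lies in an interval $I_i$ of length at most $C(\operatorname{diam}E_i)^k$. This gives the first assertion. For $s>k$, the second follows from
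$$\int\sum_i(\operatorname{diam}E_i)^{s-k}\chi_{I_i}(t)\,dt\le C\sum_i(\operatorname{diam}E_i)^s .$$

After a countable decomposition according to the constants and radii, the one-sided bound in Lemma 4.4 holds in both directions for every pair of points in a piece. By Lemmas 4.4 and 6.4 and Proposition 7.2, $\Sigma$ is therefore a countable union of sets with the following exponents.

| Points | $m$ | $k$ |
|---|---|---|
| $\Sigma^j$ with $j\le d-3$, or $\Sigma^{d-2}$ with $\lambda=2$ | $d-3$ | $2-\varepsilon$ |
| $\Sigma^{d-2}$, $\lambda=3$ | $d-2$ | $3-\varepsilon$ |
| $\Sigma^{d-1}$, $\lambda=3$ | $d-2$ | $5/2$ |
| $\Sigma^{d-1}$, $3<\lambda<7/2$ | $d-3$ | $2$ |
| $\Sigma^{d-1}$, $7/2\le\lambda<\gamma$ | $d-2$ | $5/2$ |
| $\Sigma^{d-1}$, $\lambda=\gamma$ | $d-1$ | $\gamma-1$ |

Take $\varepsilon$ small. Then every row has $m-k\le d-\gamma$. If $d\le4$, every row also has $m/k\le(d-1)/(\gamma-1)$. Letting $\gamma\uparrow13/3$ along a sequence proves both statements. ∎

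**Proof of Corollary 3.** Let $B$ be a ball on which $\rho_0=1$, and let $t>0$. By (H1), $\Delta w(\cdot,t)<0$ a.e. in $B$, so $w(\cdot,t)>0$ in $B$. The function $w(\cdot,t)$ is nonnegative and $C^1$, so Hopf's lemma shows that it is positive on $\partial B$ too. Thus $K_0\subset\Omega_t$ for all $t>0$, and $\partial\Omega_t\subset\mathcal O$.

Let $x_k\in\Sigma_{t_k}$ with $t_k\to t>0$. Along a subsequence $x_k\to x$, and $x\notin\Omega_{t/2}\supset K_0$. The proof of Theorem 1 gives $x\in\mathcal O$ and $T(x)=t$. Since $\Sigma$ is relatively closed, $x\in\Sigma_t$. So $\mathcal S$ is closed, and Theorem 2 completes the proof. ∎
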